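\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\MP}{\mathrm{mp}}

\begin{document}

\title[Exact correlation functions of a 3D lattice model]
{Exact correlation functions of a 3D lattice model
from quantized algebra of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 3D $R$, an intertwiner of the quantized algebra of functions
$A_q(\mathrm{SL}_3)$, satisfies the tetrahedron equation and defines an
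interacting vertex model on the cubic lattice.
We solve this model in the ordered phases built on its constant configurations.
Every local height probability in infinite volume is expressed as a finite sum of traces.
The heights along a monotone path have an infinite product as generating function,
and the order parameter is an Eisenstein series of weight two.
These formulas hold for $0<q<1$ under a matrix product boundary condition.
We prove that they agree to all orders with the low temperature expansion under the
fixed boundary condition, and we determine the bulk and surface free energies in the same sense.
In the limit of large occupation numbers we also prove that the expansion converges.
The height of a site is then distributed as the trace of a random plane partition.
Using the 3D $K$, we obtain the height profile near a reflecting wall.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

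A solution of the tetrahedron equation \cite{Zam} gives a lattice model in
three dimensions (3D) with commuting transfer matrices.
Such solutions are sought in the hope of computing physical quantities exactly,
as the Yang-Baxter equation allows one to do in 2D.
There the corner transfer matrix method \cite{Bax} reduces one point functions
to characters of affine Lie algebras \cite{DJKMO}, and general correlation
functions become traces of products of vertex operators \cite{JM}.

Much less has been computed in 3D.
The partition function per site has been derived for the Zamolodchikov model
and its generalizations \cite{Bax86,BB,BKMS}, and Bethe type equations have been
obtained for $q$-oscillator lattices \cite{BS,Ser}.
Corner transfer methods have been applied to the Zamolodchikov model as a variational
approximation \cite{BF}.
Apart from free field models and product states, we know of no exact
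order parameter or correlation function for a solvable lattice
that is infinite in all three directions.

In this paper we compute them for the 3D $R$.
This solution comes from the quantized algebra of functions $A_q(\mathrm{SL}_3)$ \cite{KV}
and was found independently in \cite{BS}.
Kuniba and Okado \cite{KO} identified the two and constructed the
reflection amplitude $K$ from $A_q(\mathrm{Sp}_{2n})$.
They also showed that $R$ and $K$ are polynomial in $q$ and become bijections at $q=0$.
Thus $q$ plays the role of a low temperature variable, as it does in 2D.

Let us describe the results.
Put a spin $n\in\Z_{\ge0}$ on each edge of an $L_1\times L_2\times L_3$ lattice
and a matrix element of $R$ on each vertex.
Fix all the boundary spins to an integer $\ell\ge1$.
By the conservation law of $R$, the deviation $n-\ell$ is a second difference of an
integer {\em height} $\phi$ on the dual lattice. Set
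\begin{equation*}
\chi(u)=1+u+\cdots+u^\ell,\qquad (q^2)_m=\prod_{k=1}^m(1-q^{2k}).
\end{equation*}
For the height of a site in the infinite lattice we find
\begin{align}
\langle z^{\phi}\rangle&=\prod_{h\ge1}
\left(\frac{\chi(zq^{2h})}{\chi(q^{2h})}\right)^{h},\label{one}\\
\langle\phi\rangle&=\sum_{h\ge1,\ (\ell+1)\nmid h}\frac{h\,q^{2h}}{1-q^{2h}}.
\label{mean}
\end{align}
In particular $\langle\phi\rangle+\ell/24$ is a modular form of weight two on
$\Gamma_0(\ell+1)$ with nome $q^2$.
We also obtain the joint law of the heights along monotone paths, the correlation
length in those directions, the law of a spin, and a finite formula for the probability of
any local height configuration.
The partition function satisfies
\begin{equation}\label{free}
\log Z=(L_1L_2+L_2L_3+L_3L_1)\log (q^2)_\ell+O(L_1+L_2+L_3),
\end{equation}
so the bulk term cancels identically.

The formulas are proved in the following three senses.
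\begin{enumerate}
\item[(a)] If the fixed boundary is replaced by an explicit matrix product boundary weight,
the correlation functions converge to the stated values for every $0<q<1$
(Theorem \ref{th:main}).
\item[(b)] With the fixed boundary, the same formulas and (\ref{free}) hold
for every coefficient of the expansion in $q$ (Theorem \ref{th:series}).
\item[(c)] For $\ell=\infty$ and small $|q|$, the thermodynamic limit with the fixed boundary
exists in the ordinary sense, and (\ref{one}) holds, as does (\ref{free}) for cubes
(Theorem \ref{th:infty}).
\end{enumerate}
We do not prove the analogue of (c) for finite $\ell$.
The weights have both signs, as in the Zamolodchikov model.
Nevertheless the marginal in (a) on every stepped surface is a true probability distribution.

The method is to let a matrix of elements of $A_q(G)$ act on the Fock vacuum.
The intertwining relations carry the resulting vector unchanged through the lattice.
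Unitarity and the invariance of the quantum trace then collapse the sum over configurations
to a Weyl character. Table \ref{tab} compares this with \cite{JM}, which served as our guide.

\begin{table}[h]
\begin{tabular}{c|c}
2D & 3D\\ \hline
half line & half of a stepped surface\\
integrable module of an affine algebra & $U_q(\mathfrak{sl}_n)$-module $V$, $n\to\infty$\\
vertex operator & $M_i$ (\ref{Mdef})\\
product of corner transfer matrices & $D$ (\ref{Ddef})
\end{tabular}
\vspace{0.2cm}
\caption{Ingredients of the trace formulas}\label{tab}
\end{table}

Several other ingredients have precedents.
Matrix product states whose invariant density is a quantum trace were studied for spin chains
in \cite{FNW}.
The action of $A_q(G)$ on the Fock vacuum underlies the relation with PBW bases in \cite{KOY}.
Limits of $q$-specialized characters of growing rank are the subject of \cite{CG}.
The eigenvectors of $R$ in \cite{KuS} also pass through the lattice unchanged,
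but they are product vectors.

The paper is organized as follows.
Section \ref{sec:M} proves a summation theorem for networks of $R$'s and $K$'s.
Section \ref{sec:A} applies it to the cubic lattice and contains the main results.
Section \ref{sec:C} treats the reflecting wall.
Appendices \ref{app:A} and \ref{app:B} give the proofs of
Theorems \ref{th:series} and \ref{th:infty}.

\section{Matrix products from $A_q(G)$}\label{sec:M}

\subsection{Representations $\pi_i$ and intertwiners}

Let $G$ be $\mathrm{SL}_n$ or $\mathrm{Sp}_{2n}$, with simple roots $\alpha_i$,
simple coroots $h_i$ $(i\in I)$ and Weyl vector $\rho$.
We take $(\alpha_i,\alpha_i)=2$, except that the long simple root of $\mathrm{Sp}_{2n}$
has $(\alpha_i,\alpha_i)=4$, and we set $q_i=q^{(\alpha_i,\alpha_i)/2}$.
Unless stated otherwise, $0<q<1$ and vector spaces are real.
We write $\binom{m}{r}_{q^2}=(q^2)_m/((q^2)_r(q^2)_{m-r})$, which is $0$ unless $0\le r\le m$.

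The Fock space $\mathcal F_q$ has an orthogonal basis $|m\rangle$ $(m\ge0)$
with $\langle m|m\rangle=(q^2)_m$.
The algebra $A_q(\mathrm{SL}_2)$ acts on it by
\begin{equation*}
\begin{pmatrix}t_{11}&t_{12}\\ t_{21}&t_{22}\end{pmatrix}\mapsto
\begin{pmatrix}{\bf a}^-&-q{\bf k}\\ {\bf k}&{\bf a}^+\end{pmatrix},
\end{equation*}
where ${\bf k}|m\rangle=q^m|m\rangle$, ${\bf a}^+|m\rangle=|m+1\rangle$ and
${\bf a}^-|m\rangle=(1-q^{2m})|m-1\rangle$.
Composition with the restriction $A_q(G)\to A_{q_i}(\mathrm{SL}_2)$ gives a
representation $\pi_i$ on $\mathcal F_{q_i}$.
For a word $\bi=(i_1,\ldots,i_N)$ in $I$, put
$\pi_\bi=\pi_{i_1}\otimes\cdots\otimes\pi_{i_N}$.

The 3D $R$ has the matrix elements
\begin{equation}\label{R}
\mathscr R^{abc}_{ijk}=\delta_{a+b,i+j}\delta_{b+c,j+k}
\sum_{\kappa+\mu=b}(-1)^\kappa q^{i(c-j)+(k+1)\kappa+\mu(\mu-k)}
\frac{(q^2)_{c+\mu}}{(q^2)_c}\binom{i}{\mu}_{\!q^2}\binom{j}{\kappa}_{\!q^2}.
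\end{equation}
They satisfy $\mathscr R^{abc}_{ijk}=\mathscr R^{cba}_{kji}$ \cite[\S2.3]{KO}.

A {\em move} $\bi\to\bi'$ replaces a subword $iji\cdots$ by $jij\cdots$.
Here $i\ne j$, and the length $m$ of the subword is the order of $s_is_j$ in the Weyl group.
To a move we attach an operator $\Phi$ acting on the corresponding $m$ tensor factors.
For $m=2$ it is the transposition. For $m=3$ it is
\begin{equation}\label{Phi}
\Phi|i,j,k\rangle=\sum_{a,b,c}\mathscr R^{abc}_{ijk}\,|c,b,a\rangle.
\end{equation}
For $m=4$ it is $\mathscr KP_{14}P_{23}$ or its inverse, where $\mathscr K$ is the 3D $K$ of
\cite[\S3.5]{KO} and $P_{14}P_{23}$ reverses the four factors.
We need the following facts.

\begin{proposition}[{\cite[\S\S2.3, 3.4, 3.5]{KO}}]\label{pr:KO}
The operator $\Phi$ intertwines $\pi_\bi$ with $\pi_{\bi'}$ and sends
$|0,\ldots,0\rangle$ to $|0,\ldots,0\rangle$.
It is invertible, preserves the inner product, and has finitely many nonzero
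elements in each row and column.
\end{proposition}

The inner product is preserved because $\mathscr R$ and $\mathscr K$ are
shown in \cite{KO} to be symmetric involutions with respect to it.

\subsection{The maps $M_i$}

Fix a dominant weight $\lambda$.
Let $V$ be the irreducible $U_q(\mathfrak g)$-module with lowest weight $-\lambda$
and lowest vector $v_0$, and let $V_\beta$ be its weight space of weight $-\lambda+\beta$.
We view $V$ as a comodule $\delta:V\to V\otimes A_q(G)$.
We give it the invariant inner product of the compact real form, with $\|v_0\|=1$ (see \cite{KoS}).

The weight spaces are orthogonal.
For each $i$, the space $V$ is an orthogonal sum of irreducible
$A_{q_i}(\mathrm{SL}_2)$-comodules spanned by weight vectors, which we call {\em $i$-strings}.
An $i$-string of length $m$ is a copy of the degree $m$ part of the quantum plane
$\xi\eta=q_i\eta\xi$, with
\begin{equation*}
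\delta\xi=\xi\otimes t_{11}+\eta\otimes t_{21},\qquad
\delta\eta=\xi\otimes t_{12}+\eta\otimes t_{22}.
\end{equation*}
Its basis $w_s=\eta^{m-s}\xi^s$ $(0\le s\le m)$ satisfies
$\|w_s\|^2=\|w_0\|^2/\binom{m}{s}_{q_i^2}$, and the weight of $w_s$ exceeds that of
$w_0$ by $s\alpha_i$.

Define $M_i:V\to V\otimes\mathcal F_{q_i}$ and $D:V\to V$ by
\begin{align}
M_iv&=\bigl((1\otimes\pi_i)\delta v\bigr)|0\rangle,\label{Mdef}\\
Dv&=q^{2(\rho,\beta)}v\qquad(v\in V_\beta).\label{Ddef}
\end{align}

\begin{lemma}
On an $i$-string of length $m$,
\begin{equation}\label{Mw}
M_iw_s=\sum_{r=0}^{m-s}(-1)^rq_i^{r(s+1)}\binom{m-s}{r}_{\!q_i^2}\,w_r\otimes|m-r-s\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Since ${\bf a}^-|0\rangle=0$, the factor $(\delta\xi)^s$ produces $\eta^s\otimes|0\rangle$.
The factor $\delta\eta$ acts as $A+B$ with $A=-q_i\xi\otimes{\bf k}$ and
$B=\eta\otimes{\bf a}^+$.
As $AB=q_i^2BA$, we have $(A+B)^{m-s}=\sum_r\binom{m-s}{r}_{q_i^2}B^{m-s-r}A^r$.
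It remains to use $\xi^r\eta^s=q_i^{rs}\eta^s\xi^r$.
\end{proof}

If $w_s\in V_\beta$, then $m-2s=\langle h_i,\lambda-\beta\rangle$.
So the occupation number in (\ref{Mw}) is determined by the weights.
For $v\in V_\beta$ we can therefore write
\begin{equation}\label{block}
M_iv=\sum_{\beta'\in\beta+\Z\alpha_i}M_i(\beta',\beta)v\otimes|n_i(\beta',\beta)\rangle,
\qquad n_i(\beta',\beta)=\Bigl\langle h_i,\lambda-\frac{\beta+\beta'}2\Bigr\rangle,
\end{equation}
with blocks $M_i(\beta',\beta):V_\beta\to V_{\beta'}$.
Put $g_i(\beta',\beta)=(q_i^2)_{n_i(\beta',\beta)}$.
Throughout, a block, a factor $g_i$ or a matrix element of $\Phi$ is taken to be $0$
if it involves a negative occupation number.

\begin{lemma}\label{le:two}
With $*$ denoting the adjoint, we have
\begin{align}
\sum_{\beta'}g_i(\beta',\beta)\,M_i(\beta',\beta)^*M_i(\beta',\beta)&=1\quad\text{on }V_\beta,
\label{left}\\
\sum_{\beta}g_i(\beta',\beta)\,M_i(\beta',\beta)\,D\,M_i(\beta',\beta)^*&=D\quad\text{on }V_{\beta'}.
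\label{right}
\end{align}
\end{lemma}

\begin{proof}
It suffices to consider one string. We write $q$ for $q_i$.
The squared norm of the $r$-th term of (\ref{Mw}), divided by $\|w_s\|^2$, is
\begin{equation}\label{p}
p_m(r,s)=q^{2r(s+1)}\frac{(q^2)_{m-r}(q^2)_{m-s}}{(q^2)_r(q^2)_s(q^2)_{m-r-s}}
\qquad(r+s\le m).
\end{equation}
Equation (\ref{left}) says that $\sum_rp_m(r,s)=1$.
This is the case $k=m-s$, $u=q^{2s+2}$ of the $q$-binomial identity
$\sum_r\binom kr_{q^2}u^r\prod_{j=0}^{k-r-1}(1-uq^{2j})=1$.
On the string, $Dw_s$ is a fixed multiple of $q^{2s}w_s$.
Since $q^{2s}p_m(r,s)=q^{2r}p_m(s,r)$, we get $\sum_sq^{2s}p_m(r,s)=q^{2r}$,
which is (\ref{right}).
\end{proof}

\subsection{Summation over a network}

A {\em state} of a word $\bi=(i_1,\ldots,i_N)$ is a sequence
$\bb=(\beta_0,\ldots,\beta_N)$ in the root lattice with $\beta_{k-1}-\beta_k\in\Z\alpha_{i_k}$.
Its occupation numbers are $n_{i_k}(\beta_{k-1},\beta_k)$.
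Together with $\beta_N$ they determine $\bb$. Set
\begin{equation*}
M(\bb)=M_{i_1}(\beta_0,\beta_1)\cdots M_{i_N}(\beta_{N-1},\beta_N),\qquad
g(\bb)=\prod_{k=1}^Ng_{i_k}(\beta_{k-1},\beta_k).
\end{equation*}

Consider a move $\bi\to\bi'$ on the letters in positions $k+1,\ldots,k+m$.
States $\bb$ of $\bi$ and $\bb'$ of $\bi'$ are {\em compatible} if
$\beta_j=\beta'_j$ for $j\le k$ and for $j\ge k+m$.
In that case $\Phi(\bb',\bb)$ denotes the matrix element of $\Phi$
from the occupation numbers of $\bb$ to those of $\bb'$.

A {\em network} is a sequence of moves $\bi^0\to\cdots\to\bi^T$.
A {\em configuration} of it is a sequence of successively compatible states
$\bb^0,\ldots,\bb^T$, and its weight is
\begin{equation}\label{wt}
B\prod_{a=1}^T\Phi(\bb^a,\bb^{a-1}),\qquad
B=g(\bb^T)\Tr\bigl(M(\bb^0)\,D\,M(\bb^T)^*\bigr).
\end{equation}
We call $B$ the {\em matrix product boundary weight}.
Only finitely many configurations have nonzero weight.

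\begin{theorem}\label{th:sum}
(i) Let $a\le b$. The sum of the weights of all configurations with prescribed
$\bb^a,\ldots,\bb^b$ equals the weight of $(\bb^a,\ldots,\bb^b)$ in the network
$\bi^a\to\cdots\to\bi^b$.

(ii) Suppose that no move involves the first (resp. last) letter.
Then summing over $\beta_0$ (resp. $\beta_N$) gives the weight in the network with that letter deleted.

(iii) For any $a$ and $k$, the configurations with $\beta^a_k=\beta$ have total weight
$q^{2(\rho,\beta)}\dim V_\beta$.
The total weight of all configurations is $\Tr D$.
After division by $\Tr D$, the marginal of each $\bb^a$ is a probability distribution.
\end{theorem}

\begin{proof}
By coassociativity, $M_{i_1}\cdots M_{i_N}v=((1\otimes\pi_\bi)\delta v)|0,\ldots,0\rangle$.
By Proposition \ref{pr:KO}, $\Phi$ sends this vector to the corresponding one for $\bi'$.
Apply this to the subword being moved, fix the weights at its two ends,
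and take the coefficient of a Fock basis vector. This gives
\begin{equation}\label{fwd}
\sum_{\bb}\Phi(\bb',\bb)M(\bb)=M(\bb'),
\end{equation}
where the sum is over the states compatible with $\bb'$.
The same holds for $\Phi^{-1}$.
Since $\Phi$ preserves the inner product,
$g(\bb')\Phi(\bb',\bb)=g(\bb)\Phi^{-1}(\bb,\bb')$, and hence
\begin{equation}\label{bwd}
\sum_{\bb'}\Phi(\bb',\bb)\,g(\bb')M(\bb')^*=g(\bb)M(\bb)^*.
\end{equation}
Equation (\ref{fwd}) removes the first move of a network and (\ref{bwd}) removes the last.
This proves (i).
Claim (ii) follows from Lemma \ref{le:two} and the cyclicity of the trace.
For (iii), use (i) with $a=b$. The resulting weight
$g(\bb^a)\Tr(M(\bb^a)DM(\bb^a)^*)$ is nonnegative.
Deleting the letters on both sides of $\beta^a_k$ by (ii) leaves the trace of $D$ on $V_\beta$.
\end{proof}

For $\lambda=\ell\rho$, the Weyl character formula and the denominator identity give
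$\sum_\beta\dim V_\beta\,e^\beta=\prod_{\alpha>0}\chi(e^\alpha)$.
This has the following consequence.

\begin{corollary}\label{co:roots}
If $\lambda=\ell\rho$, each $\beta^a_k$ is distributed as $\sum_{\alpha>0}\nu_\alpha\alpha$.
Here the $\nu_\alpha\in\{0,\ldots,\ell\}$ are independent, and
the probability of $\nu_\alpha=j$ is proportional to $q^{2j(\rho,\alpha)}$.
\end{corollary}

\section{$\mathrm{SL}$ case}\label{sec:A}

\subsection{The model on the cubic lattice}

We work on the dual lattice.
Heights $\phi(p)\in\Z$ live on sites $p\in\Z^3$, spins on plaquettes, and weights on unit cubes.
Let $e_1,e_2,e_3$ be the standard basis, $\tau=e_1+e_2+e_3$ and
$\partial_a\phi(p)=\phi(p+e_a)-\phi(p)$. Distances are taken in the maximum norm.
The plaquette perpendicular to $e_a$ with least corner $p$ carries the spin $n_a(p)$, where
\begin{equation}\label{n}
n_1=\ell-\partial_2\partial_3\phi,\qquad
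n_2=\ell+\partial_1\partial_3\phi,\qquad
n_3=\ell-\partial_1\partial_2\phi.
\end{equation}
The cube with least corner $p$ has the weight
\begin{equation*}
W_p(\phi)=\mathscr R^{\,n_1(p+e_1),\,n_2(p+e_2),\,n_3(p+e_3)}_{\,n_1(p),\,n_2(p),\,n_3(p)}.
\end{equation*}
Let $\Lambda$ be the box $[0,L_1]\times[0,L_2]\times[0,L_3]$ or a translate of it,
and let $W_\Lambda$ be the product of the $W_p$ over its cubes.
For a function $\mathcal O$ of finitely many heights, define
\begin{equation}\label{fixed}
Z_\Lambda=\sum_{\phi|_{\partial\Lambda}=0}W_\Lambda(\phi),\qquad
\langle\mathcal O\rangle_\Lambda=\frac1{Z_\Lambda}
\sum_{\phi|_{\partial\Lambda}=0}\mathcal O(\phi)W_\Lambda(\phi).
\end{equation}

This is the vertex model with all boundary spins equal to $\ell$.
Indeed, the spins (\ref{n}) obey the conservation law in (\ref{R}).
Conversely, given such spins, put $\phi=0$ on the three faces $p_a=0$ and
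determine $\phi(p+\tau)$ cube by cube.
The boundary spins then force $\phi=0$ on the other three faces.

\subsection{The box as a network}\label{ss:box}

The {\em level} of a site is $d(p)=p_1-p_2+p_3$.
On $\Lambda$ it is extremal at the two {\em poles} $(0,L_2,0)$ and $(L_1,0,L_3)$.
We use the intermediate levels as the set $I$ for $\mathrm{SL}_n$, where $n=L_1+L_2+L_3$.
A {\em chain} is a lattice path with steps $e_1,-e_2,e_3$, each of which raises the level by one.
A {\em cut} is a chain from pole to pole.
The corners of a plaquette have levels $j-1,j,j,j+1$ for some $j$, which we call its {\em letter}.
Moving a cut across the plaquette changes only its site of level $j$.

An order ideal of cubes of $\Lambda$ has a stepped surface made of
$N=L_1L_2+L_2L_3+L_3L_1$ plaquettes.
Projected along $\tau$, these surfaces are the rhombus tilings of a hexagon.
The empty and the full ideal give surfaces $\Sigma_-$ and $\Sigma_+$ whose union is $\partial\Lambda$.
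Every stepped surface is bounded by the same two cuts $C_0$ and $C_N$.
The cut $C_0$ takes all its steps $e_3$ first, then $-e_2$, then $e_1$,
and $C_N$ takes them in the opposite order.

We recall the standard correspondence between tilings and words \cite{El}.
A stepped surface is swept out by cuts $C_0,C_1,\ldots,C_N$, one plaquette at a time,
and the letters of these plaquettes form a word.
Two sweeps of the same surface are related by moves with $m=2$.
A sweep can be made to pass through any prescribed noncrossing cuts on the surface,
and every cut lies on some stepped surface.

Adding the cube at $p$, with $j=d(p)$, is a move $(j,j+1,j)\to(j+1,j,j+1)$.
The three old plaquettes are perpendicular to $e_1,e_2,e_3$ in this order,
and the new ones to $e_3,e_2,e_1$. This is the order in (\ref{Phi}).
Filling the box cube by cube thus gives a network from $\Sigma_-$ to $\Sigma_+$.

Take $\lambda=\ell\rho$.
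To a height function $\phi$ on $\Lambda$ vanishing at the poles and a cut $C$,
attach $\beta=\sum_{p\in C}\phi(p)\alpha_{d(p)}$.
Then (\ref{block}) becomes (\ref{n}).
A move with $m=2$ merely forces the heights to stay the same.
Hence the configurations of the network are these height functions,
and the weight (\ref{wt}) is $B_\Lambda(\phi)W_\Lambda(\phi)$, where $B_\Lambda$
depends only on $\phi|_{\partial\Lambda}$.
By (\ref{fwd}) for $m=2$, it does not depend on the sweeps of $\Sigma_\pm$. Set
\begin{equation*}
\langle\mathcal O\rangle^{\MP}_\Lambda=\frac1{\Tr D}
\sum_\phi\mathcal O(\phi)B_\Lambda(\phi)W_\Lambda(\phi).
\end{equation*}

The boundary weight makes sense for any dominant weight $\mu=(\mu_j)_{j\in I}$,
where $\mu_j=\langle h_j,\mu\rangle$. We then write it as $B^\mu_\Lambda$.
It vanishes if some boundary height is negative,
and we set it to $0$ if a pole has nonzero height.

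\subsection{Correlation functions}

For variables $z=(z_d)_{d\in\Z}$, all but finitely many of which equal $1$, put
\begin{equation}\label{G}
\mathcal G(z)=\prod_{a\le b}\frac{\chi(q^{2(b-a+1)}z_a\cdots z_b)}{\chi(q^{2(b-a+1)})}.
\end{equation}
There are $O(h)$ nontrivial factors with $b-a+1=h$.
So the product converges locally uniformly for $|q|<1$ and all $z$.
We write $\Lambda\to\Z^3$ when the boxes eventually contain every site.
The main result is the following.

\begin{theorem}\label{th:main}
Let $0<q<1$.

(i) For any finite chain $C$,
\begin{equation}\label{chain}
\lim_{\Lambda\to\Z^3}\Bigl\langle\prod_{p\in C}z_{d(p)}^{\phi(p)}\Bigr\rangle^{\MP}_\Lambda
=\mathcal G(z),
\end{equation}
where $z_d=1$ for the levels that do not occur in $C$.

(ii) Let $\Delta$ be a box, $\bar J$ its set of levels, and $J\subset\bar J$ the set of
intermediate ones. For any $\psi:\Delta\to\Z$,
\begin{equation}\label{general}
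\lim_{\Lambda\to\Z^3}\bigl\langle{\bf 1}(\phi|_\Delta=\psi)\bigr\rangle^{\MP}_\Lambda
=W_\Delta(\psi)\sum_\gamma c(\gamma)\,B^{\mu(\gamma)}_\Delta(\psi-\gamma\circ d).
\end{equation}
The sum is over the $\gamma:\bar J\to\Z_{\ge0}$ such that
$\mu(\gamma)_j=\ell+\gamma_{j-1}-2\gamma_j+\gamma_{j+1}\ge0$ for all $j\in J$.
It has finitely many nonzero terms.
The number $c(\gamma)$ is the coefficient of $\prod_dz_d^{\gamma_d}$ in
\begin{equation}\label{c}
\mathcal G(z)\prod_{a,b\in J,\ a\le b}\bigl(1-q^{2(b-a+1)}z_a\cdots z_b\bigr)
\qquad(z_d=1\text{ for }d\notin\bar J).
\end{equation}
\end{theorem}

\begin{proof}
(i) Extend $C$ to a cut and choose a network passing through it.
The positive roots are $\alpha_a+\cdots+\alpha_b$ with $a\le b$ in $I$.
By Corollary \ref{co:roots}, the expectation in the finite box is the product (\ref{G})
restricted to $a,b\in I$. Call it $\mathcal G_\Lambda(z)$.
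It converges to $\mathcal G(z)$ locally uniformly.

(ii) Consider the order ideal generated by the cubes of $\Delta$.
Removing the cubes of $\Delta$ leaves another order ideal.
The surfaces of the two ideals contain the upper and the lower half of $\partial\Delta$,
respectively, and they agree elsewhere.
Extend the two bounding cuts of $\Delta$ to cuts of $\Lambda$ that coincide outside $\Delta$,
and sweep both surfaces through these cuts.
By Theorem \ref{th:sum} (i) and (ii), we may discard all cubes and plaquettes outside $\Delta$.
What remains is the network of $\Delta$. Its letters lie in $J$, but its trace is still taken in $V$.

Decompose $V$ orthogonally into irreducible modules of the Levi subalgebra attached to $J$.
The operators $D$ and $M_j$ $(j\in J)$ respect this decomposition.
Suppose that a summand has lowest weight $-\lambda+\beta$,
and let $\gamma$ be the list of coefficients of $\beta$ at the levels in $\bar J$.
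This summand is the module attached to $\mu(\gamma)$, so it contributes
\begin{equation*}
\frac{q^{2(\rho,\beta)}}{\Tr D}\,W_\Delta(\psi)\,B_\Delta^{\mu(\gamma)}(\psi-\gamma\circ d).
\end{equation*}
The contribution vanishes unless $\gamma\circ d\le\psi$ on $\partial\Delta$,
which leaves finitely many $\gamma$, independently of $\Lambda$.

Multiply the character of $V$ by the Weyl denominator $\prod(1-e^\alpha)$ of the Levi subalgebra.
If $\lambda-\beta$ is dominant for $J$, the coefficient of $e^\beta$ in the product is
the number of summands with lowest weight $-\lambda+\beta$.
Hence the sum of $q^{2(\rho,\beta)}/\Tr D$ over the summands with a given $\gamma$ is the
coefficient defined by (\ref{c}), with $\mathcal G_\Lambda$ in place of $\mathcal G$.
It tends to $c(\gamma)$.
\end{proof}

Write $\langle\cdot\rangle$ for the limit. Let
\begin{equation*}
m_h=u\frac{d}{du}\log\chi(u)\Big|_{u=q^{2h}},\qquad
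v_h=\Bigl(u\frac{d}{du}\Bigr)^2\log\chi(u)\Big|_{u=q^{2h}}.
\end{equation*}

\begin{corollary}\label{co:main}
(i) The height of a site satisfies (\ref{one}) and (\ref{mean}).

(ii) If $p$ and $p'$ are joined by a chain of $r$ steps, then
\begin{equation*}
\langle\phi(p)\phi(p')\rangle-\langle\phi\rangle^2=\sum_{h>r}(h-r)v_h
\ \sim\ \frac{q^{2r+2}}{(1-q^2)^2}\qquad(r\to\infty).
\end{equation*}
Thus the correlation length along chains is $1/|\log q^2|$.

(iii) A spin takes the value $n$ with probability
\begin{equation}\label{spin}
\sum_{r,s\ge0}c_{n+r+s}\,q^{2(rs+r+s)}\frac{(q^2)_{n+r}(q^2)_{n+s}}{(q^2)_r(q^2)_s(q^2)_n},
\end{equation}
where $c_m$ is the coefficient of $z^m$ in
\begin{equation}\label{cm}
(1-q^2z^{-2})\,z^\ell\,\frac{\chi(q^2z^{-2})}{\chi(q^2)}
\prod_{h\ge1}\left(\frac{\chi(q^{2h}z)\,\chi(q^{2h+2}z^{-1})}{\chi(q^{2h})\,\chi(q^{2h+2})}\right)^2.
\end{equation}
\end{corollary}

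\begin{proof}
There are $h$ intervals of $h$ consecutive levels containing a given level.
For $h>r$, there are $h-r$ of them containing two given levels at distance $r$.
This gives (\ref{one}), and differentiation gives $\langle\phi\rangle=\sum_hhm_h$ and (ii).
Formula (\ref{mean}) follows from $\chi(u)=(1-u^{\ell+1})/(1-u)$.

For (iii), Theorem \ref{th:sum} reduces the problem to a single letter $j$.
Let $c^\Lambda_m$ be the sum of the eigenvalues of $D/\Tr D$ on the vectors $w_0$ of
all the $j$-strings of length $m$.
By (\ref{p}), the probability in $\Lambda$ is (\ref{spin}) with $c^\Lambda_m$ in place of $c_m$.
On any cut we have
\begin{equation*}
(1-q^2z^{-2})\bigl\langle z^{\langle h_j,\lambda-\beta\rangle}\bigr\rangle^{\MP}_\Lambda
=\sum_{m\ge0}c^\Lambda_m\bigl(z^m-q^{2m+2}z^{-m-2}\bigr).
\end{equation*}
The expectation on the left is $z^\ell\mathcal G_\Lambda$ with
$(z_{j-1},z_j,z_{j+1})=(z,z^{-2},z)$.
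So the left side converges to (\ref{cm}) locally uniformly in $z\neq0$.
Therefore $c_m^\Lambda\to c_m$, and $c_m^\Lambda=O(2^{-m})$ uniformly in $\Lambda$.
Since $p_m(r,s)\le1$, we may pass to the limit in (\ref{spin}).
\end{proof}

\subsection{Fixed boundary condition}

We return to (\ref{fixed}).
Both $\langle\mathcal O\rangle_\Lambda$ and $\langle\mathcal O\rangle_\Lambda^{\MP}$
are rational functions of $q$, and we expand them at $q=0$.

\begin{theorem}\label{th:series}
For every $K\ge0$ there is a number $r(K)$, independent of $\ell$ and $\Lambda$,
with the following properties.

(i) If $\mathcal O$ depends only on heights at distance greater than $r(K)$ from
$\partial\Lambda$, then
\begin{equation*}
\langle\mathcal O\rangle_\Lambda\equiv\langle\mathcal O\rangle^{\MP}_\Lambda \pmod{q^{K+1}}.
\end{equation*}

(ii) If $L_1,L_2,L_3>r(K)$, then the coefficient of $q^K$ in
$\log Z_\Lambda-N\log(q^2)_\ell$ is $O(L_1+L_2+L_3)$,
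with a constant depending only on $K$ and $\ell$.
\end{theorem}

The proof is given in Appendix \ref{app:A}.
Each Taylor coefficient of $\mathcal G_\Lambda$ in $q$ is eventually equal to that of $\mathcal G$.
Hence the formulas in Theorem \ref{th:main} and Corollary \ref{co:main}
are the exact sums of the low temperature series of the model (\ref{fixed}).

\begin{example}
Let $\ell=1$. We check the first two orders directly from (\ref{R}).
The constant configuration has the weight $\mathscr R^{111}_{111}=1-q^2-q^4$ per cube.
Relative to it, a single site of height $1$ has the weight $q^2+6q^4+\cdots$,
and it excludes a second isolated one from $27$ positions.
Nine more shapes, with all heights equal to $1$, have the weight $q^4+\cdots$.
Seven are pairs of sites differing by $e_1+e_3$, $e_1-e_2$, $e_3-e_2$ or a body diagonal.
The other two are $\pm\{e_1,e_3,e_1+e_3,\tau\}$.
The bulk term of $\log Z_\Lambda$ per cube is therefore
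\begin{equation*}
\bigl(-q^2-\tfrac32q^4\bigr)+(q^2+6q^4)-\tfrac{27}2q^4+9q^4+O(q^5)=O(q^5),
\end{equation*}
in agreement with (\ref{free}).
The probability of $\phi=1$ is
\begin{equation*}
q^2+(6-27+7\cdot2+2\cdot4)q^4+\cdots=q^2+q^4+\cdots,
\end{equation*}
in agreement with (\ref{one}).
\end{example}

\subsection{The limit $\ell\to\infty$ and plane partitions}

Put $x=a-j=i-b$ and $y=c-j=k-b$ in (\ref{R}). Then $i-\mu=x+\kappa$, and the exponent of $q$ is
\begin{equation}\label{E}
E(\kappa)=xy+\kappa(\kappa+2y+1).
\end{equation}
For the cube at $p$ these two variables are
\begin{equation}\label{xy}
\begin{split}
x_p&=\phi(p+e_3)+\phi(p+e_1+e_2)-\phi(p)-\phi(p+\tau),\\
y_p&=\phi(p+e_1)+\phi(p+e_2+e_3)-\phi(p)-\phi(p+\tau).
\end{split}
\end{equation}
For fixed $\phi$ and $\ell\to\infty$, each coefficient of $W_p(\phi)$ stabilizes.
The limit is $W^\infty(x_p,y_p)$, where
\begin{equation}\label{Winf}
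W^\infty(x,y)=W^\infty(y,x)=\sum_{\kappa\ge\max(0,-x)}
\frac{(-1)^\kappa q^{xy+\kappa(\kappa+2y+1)}}{(q^2)_\kappa(q^2)_{\kappa+x}}.
\end{equation}
This is the tetrahedron index of \cite{DGG}.
See \cite{Ya} for lattice models built from tetrahedral weights of state integrals.
We define the model with $\ell=\infty$ by using these weights in (\ref{fixed}),
and we set $\chi(u)=1/(1-u)$.

\begin{theorem}\label{th:infty}
Let $\ell=\infty$. There is $q_0>0$ such that the following holds for complex $|q|<q_0$.
The sum $Z_\Lambda$ converges absolutely and is nonzero.
For any finite set $S$ and $|z_p|=1$, the expectation
$\langle\prod_{p\in S}z_p^{\phi(p)}\rangle_\Lambda$ converges as $\Lambda\to\Z^3$.
If $S$ is a chain, the limit is given by (\ref{chain}).
For a cube of side $L$,
\begin{equation*}
\log Z_\Lambda=3L^2\log(q^2)_\infty+O(L).
\end{equation*}
\end{theorem}

The proof is given in Appendix \ref{app:B}. For one site the theorem reads
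\begin{equation*}
\langle z^\phi\rangle=\prod_{h\ge1}\left(\frac{1-q^{2h}}{1-zq^{2h}}\right)^h.
\end{equation*}
By Stanley's formula \cite{St}, this is the law of the trace of a plane partition $\pi$
chosen with probability proportional to $q^{2|\pi|}$.

\section{$\mathrm{Sp}$ case}\label{sec:C}

A network for $\mathrm{Sp}_{2n}$ describes strings that scatter by $\mathscr R$ in the bulk
and are reflected by $\mathscr K$ at a wall \cite{IK,KO}.
We number the simple roots from the wall:
\begin{equation*}
\alpha_0=2\varepsilon_1,\qquad\alpha_j=\varepsilon_{j+1}-\varepsilon_j\quad(1\le j<n),
\end{equation*}
where the $\varepsilon_a$ are orthonormal.
Take $\lambda=\ell\rho$ and the weight (\ref{wt}).
Choose any $\beta^a_k$ in the network and write it as $\sum_j\phi_j\alpha_j$.
Then $\phi_j$ is the height of a region separated from the wall by $j$ strings.

\begin{theorem}\label{th:C}
Let $0<q<1$. For any sequence of networks with $n\to\infty$, the heights satisfy in the limit
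\begin{align}
\langle z^{\phi_0}\rangle&=\prod_{h\ge2}
\left(\frac{\chi(zq^{2h})}{\chi(q^{2h})}\right)^{\lfloor h/2\rfloor},\label{wall}\\
\langle\phi_j\rangle&=\langle\phi\rangle-\sum_{h>j}(m_h-m_{2h})\qquad(j\ge1),\label{profile}
\end{align}
where $\langle\phi\rangle$ is the bulk value (\ref{mean}).
\end{theorem}

\begin{proof}
We apply Corollary \ref{co:roots}.
The positive roots are $\varepsilon_b-\varepsilon_a$ $(a<b)$ and
$\varepsilon_a+\varepsilon_b$ $(a\le b)$, and $(\rho,\varepsilon_a)=a$.
The root $\alpha_0$ occurs exactly in those of the second kind, with coefficient one.
For $n\ge h$ there are $\lfloor h/2\rfloor$ of them with $a+b=h$. This proves (\ref{wall}).

For $j\ge1$ and large $n$, add up the coefficients of $\alpha_j$ over the roots with $(\rho,\alpha)=h$.
The first kind gives $\min(h,j)$.
The second kind gives $\max(h-1-j,0)$, plus $1$ if $h$ is even and $h>2j$.
The total is $h-{\bf 1}(h>j)+{\bf 1}(h\text{ even},\,h>2j)$.
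Multiplying by $m_h$ and summing over $h$ gives (\ref{profile}).
\end{proof}

This result concerns the matrix product boundary weight.
We do not treat the fixed boundary condition in the presence of the wall.

\appendix

\section{Proof of Theorem \ref{th:series}}\label{app:A}

We write $\ord$ for the order of vanishing at $q=0$.
We first show that a configuration of bounded order has bounded size, uniformly in $\Lambda$.
We then compare the two boundary conditions by a cluster expansion.

\subsection{Bulk weights}

\begin{lemma}\label{le:ord}
We have $\ord W_p\ge\max(0,-x_p,-y_p)$. For $\phi=0$, $W_p$ has constant term $1$.
\end{lemma}

\begin{proof}
By the symmetry of $\mathscr R$ we may assume $x\le y$.
In (\ref{R}), the factors other than the power of $q$ are polynomials,
and they vanish unless $\kappa\ge\kappa_0=\max(0,-x)$.
In this range $E(\kappa+1)-E(\kappa)=2(\kappa+y+1)\ge2$.
If $x\ge0$, then $E(\kappa_0)=xy\ge0$.
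If $x<0$, then $E(\kappa_0)=-x(y-x+1)\ge-x$.
For $\phi=0$, the term $\kappa=0$ gives the constant term $1$.
\end{proof}

\begin{lemma}\label{le:supp}
Let $\phi:\Z^3\to\Z$ have finite support.
If $\sum_p|x_p|\le k$ and $\sum_p|y_p|\le k$, then $\sum_p|\phi(p)|\le k^33^k$.
\end{lemma}

\begin{proof}
By (\ref{xy}), $-\phi(p)$ is the sum of $x$ over the points $p+ae_3+b(e_1+e_2)$ with $a,b\ge0$.
So $p_1-p_2$ takes at most $k$ values on $\supp\phi$.
Using $y$, the same holds for $p_3-p_2$.
Thus $\supp\phi$ lies on at most $k^2$ lines parallel to $\tau$.
Fix $p_1-p_2$, and let $\sigma_s$ be the sum of $|\phi|$ on the line $p_3-p_2=s$.
The first equation of (\ref{xy}) gives $\sigma_{s+1}\le k+2\sigma_s+\sigma_{s-1}$.
At most $k$ of the $\sigma_s$ are nonzero, so each is at most $k3^k$.
\end{proof}

\subsection{Boundary weight}

For $\beta=\sum_jb_j\alpha_j$ put $|\beta|=\sum_jb_j$ and $\supp\beta=\{j\mid b_j\ne0\}$.
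Let $M_\pm$ be the product $M(\bb)$ along a sweep of $\Sigma_\pm$,
and let $g_+$ be the factor $g$ of $\Sigma_+$. Then
\begin{equation}\label{B}
B_\Lambda=q^{2|\beta_N|}\,g_+\Tr(M_-M_+^*).
\end{equation}
This is a rational function of $q$, since $V$ and its inner product are defined over $\mathbb Q(q)$.

\begin{lemma}\label{le:fac}
If the supports of $\phi'$ and $\phi''$ are at distance at least $2$, then
\begin{equation*}
B_\Lambda(\phi'+\phi'')B_\Lambda(0)=B_\Lambda(\phi')B_\Lambda(\phi'').
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that all boundary heights are nonnegative.
No plaquette meets both supports, so the identity holds for the first two factors in (\ref{B}).

On each cut, the two functions give elements $\beta'$ and $\beta''$
whose supports are disjoint and not adjacent in the Dynkin diagram.
The subalgebras of $U_q(\mathfrak g)$ attached to two such sets of nodes commute,
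and $v_0$ generates the tensor product of their irreducible modules.
So $X'X''v_0\mapsto X'v_0\otimes X''v_0$ is an isometry
$V_{\beta'+\beta''}\to V_{\beta'}\otimes V_{\beta''}$,
where $X'$ and $X''$ are elements of $U_q^+$ of weights $\beta'$ and $\beta''$.

Consider a plaquette with letter $j$. One of the functions, say $\phi''$, vanishes at its corners.
Then $j-1,j,j+1\notin\supp\beta''$, so we may adjoin $j$ to the first set of nodes.
The block for $\phi'+\phi''$ is therefore the block for $\phi'$ tensored with the identity.
The block for $\phi''$ is the identity, by (\ref{Mw}) with $r=s=0$.
Hence $M_\pm(\phi'+\phi'')=M_\pm(\phi')\otimes M_\pm(\phi'')$, and the trace factorizes.
\end{proof}

\begin{lemma}\label{le:bd}
$B_\Lambda(\phi)$ is regular at $q=0$.
There is a function $f_1$ with $f_1(0)=0$, independent of $\Lambda$ and $\ell$, such that
$\ord B_\Lambda(\phi)\le K$ implies $\sum_{p\in\partial\Lambda}|\phi(p)|\le f_1(K)$.
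\end{lemma}

\begin{proof}
We estimate operator norms as $q\to+0$.
The constants may depend on $\Lambda$ and $\phi$, since only orders of vanishing matter.
Let $P_j$ be the orthogonal projection onto the span of the vectors $w_0$ of the $j$-strings.
By (\ref{Mw}), for $b\in\Z$,
\begin{equation}\label{est}
M_j(\beta+b\alpha_j,\beta)=O(q^{\max(b,0)}),\qquad
M_j(\beta,\beta)=P_j|_{V_\beta}+O(q).
\end{equation}
In particular $B_\Lambda$ is regular.

By Kashiwara's theorem \cite{Kas}, $V_\beta$ has a basis labeled by crystal elements
which is orthonormal up to $O(q)$.
In this basis every $P_j$ is diagonal up to $O(q)$, with entry $1$ at the elements
killed by $\tilde f_j$ and $0$ at the others.
Let $J$ be a connected component of $\supp\beta$.
Each crystal element of this weight is obtained from the lowest one by operators $\tilde e_i$
with $i\in\supp\beta$.
Those with $i\in J$ commute with the rest, so one of them can be applied last.
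Thus the element is not killed by all the $\tilde f_j$ $(j\in J)$. It follows that
\begin{equation}\label{small}
\text{a product of blocks $M_i(\beta,\beta)$ in which every $j\in J$ occurs is $O(q)$.}
\end{equation}

Suppose that $\ord B_\Lambda\le K$.
Then the boundary heights are nonnegative, $2|\beta_N|\le K$,
and neither $M_+$ nor $M_-$ is $O(q^{K+1})$.
Take either surface and write $\beta_{k-1}=\beta_k+b_k\alpha_{i_k}$.
By (\ref{est}), the positive $b_k$ add up to at most $K$.
Hence $|\beta_k|\le2K$ for all $k$, and $\sum_k|b_k|\le3K$.
The letters with $b_k=0$ thus form at most $3K+1$ runs, on each of which $\beta_k$ is a constant $\beta$.

Consider one run and $j\in\supp\beta$.
The component $J$ of $\supp\beta$ containing $j$ has at most $2K$ elements.
A plaquette with letter $j$ has among its corners the current sites of levels $j\pm1$,
and these sites change only at the letters $j\pm1$.
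A site lies on at most $12$ plaquettes.
So any segment of the word containing $j$ thirteen times also contains $j-1$ and $j+1$.
By induction, a segment containing $j$ at least $13^{2K}$ times contains every element of $J$.
By (\ref{small}), $j$ therefore occurs fewer than $(K+1)13^{2K}$ times in the run.

Every site of the surface lies on $C_N$ or is the site of $C_{k-1}\setminus C_k$ for some $k$.
Hence the number of sites of nonzero height is at most
\begin{equation*}
K+3K+(3K+1)\cdot2K\cdot(K+1)13^{2K}.
\end{equation*}
Each height is at most $2K$, and the lemma follows.
\end{proof}

\begin{proposition}\label{pr:size}
There is a nondecreasing function $f$ with $f(0)=0$, independent of $\Lambda$ and $\ell$, such that
$\ord(B_\Lambda W_\Lambda)(\phi)\le K$ implies $\sum_p|\phi(p)|\le f(K)$.
\end{proposition}

\begin{proof}
Extend $\phi$ by zero to $\Z^3$. Then $\sum_px_p=0$.
By Lemma \ref{le:ord}, the negative parts of $x_p$ over the cubes of $\Lambda$ add up to at most $K$.
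The other cubes meet $\Lambda$ only in $\partial\Lambda$.
By Lemma \ref{le:bd}, the sum of $|x_p|$ over them is at most $4f_1(K)$.
Thus $\sum_p|x_p|\le2K+8f_1(K)$, and likewise for $y$.
Now apply Lemma \ref{le:supp}.
\end{proof}

\subsection{Cluster expansion}

Call two sites adjacent if their distance is $1$.
A {\em polymer} is a nonzero height function on $\Lambda$, vanishing at the poles,
whose support is connected.
Two polymers are compatible if their supports are at distance at least $2$.
Put $\omega=(B_\Lambda W_\Lambda)(0)$, which has constant term $1$,
and define the activity $\zeta(\phi)=(B_\Lambda W_\Lambda)(\phi)/\omega$.

By Lemma \ref{le:fac}, $\zeta(\phi)$ is the product of the activities of the connected
components of $\phi$.
By Proposition \ref{pr:size}, every polymer has order at least $1$.
For $X\subset\Lambda$, let $\Xi(X)$ be the sum of $\zeta(\phi)$ over all $\phi$ supported in $X$.

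We use the Mayer expansion \cite[Chap.~5]{FV}, which is an identity of formal power series.
It expresses $\log\Xi(X)$ as a sum over {\em clusters}, that is, finite multisets of polymers in $X$
whose incompatibility graph is connected.
A cluster contributes the product of its activities times a rational number
that does not depend on $X$.
A cluster of order at most $K$ has at most $K$ polymers, each with at most $f(K)$ sites.
Its diameter is therefore at most $Kf(K)$. Put $r(K)=(K+1)f(K)+1$.

\smallskip
{\em Proof of claim (i)}.
Let $\mathcal O$ depend on the heights in $S$.
Separating the components that meet $S$, we get
\begin{equation*}
\langle\mathcal O\rangle^{\MP}_\Lambda=\sum_\psi\mathcal O(\psi)\,\zeta(\psi)\,
\frac{\Xi(\Lambda\setminus S_\psi)}{\Xi(\Lambda)}.
\end{equation*}
Here $\psi$ runs over the height functions all of whose components meet $S$,
and $S_\psi$ consists of $S$ and the sites within distance $1$ of $\supp\psi$.
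The logarithm of the ratio is minus the sum over the clusters meeting $S_\psi$.
The same formula holds for $\langle\mathcal O\rangle_\Lambda$
once the polymers meeting $\partial\Lambda$ are omitted.
Modulo $q^{K+1}$, only polymers within distance $r(K)$ of $S$ contribute.
None of them meets $\partial\Lambda$, so the two expressions agree.

\smallskip
{\em Proof of claim (ii)}.
Theorem \ref{th:sum} and $B_\Lambda(0)=(q^2)_\ell^N$ give
\begin{equation*}
\omega\,\Xi(\Lambda)=\Tr D,\qquad
\omega\,\Xi(\Lambda\setminus\Sigma_\pm)=(q^2)_\ell^N,\qquad
\omega\,\Xi(\Lambda\setminus\partial\Lambda)=(q^2)_\ell^NZ_\Lambda.
\end{equation*}
Therefore
\begin{equation*}
\log Z_\Lambda-N\log(q^2)_\ell=-\log\Tr D+
\log\frac{\Xi(\Lambda)\,\Xi(\Lambda\setminus\partial\Lambda)}
{\Xi(\Lambda\setminus\Sigma_+)\,\Xi(\Lambda\setminus\Sigma_-)}.
\end{equation*}
With $n=L_1+L_2+L_3$ we have $\log\Tr D=\sum_{h=1}^{n-1}(n-h)\log\chi(q^{2h})$,
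whose coefficient of $q^K$ is $O(n)$.

The last term is the sum over the clusters meeting both $\Sigma_+$ and $\Sigma_-$.
Those of order at most $K$ are too small to meet two opposite faces.
So they lie within a bounded distance of $C_0\cup C_N$, and there are $O(n)$ of them.
Since $\lambda=\ell\rho$, the activity of a polymer depends only on its shape and on its
position relative to the faces that it meets.
Hence only finitely many different activities occur, uniformly in $\Lambda$.
This proves (ii). \qed

\section{Proof of Theorem \ref{th:infty}}\label{app:B}

{\em Step 1: the series}.
The bound in Lemma \ref{le:ord} passes to the limit $\ell\to\infty$.
So for every $\ell\le\infty$, only the $\phi$ with $\sum|\phi|\le f(K)$ contribute to the sums
in (\ref{fixed}) modulo $q^{K+1}$.
For these $\phi$ we have $W_p\equiv W^\infty(x_p,y_p)$ modulo $q^{K+1}$,
once $\ell$ exceeds a bound depending only on $K$.
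By Theorems \ref{th:main} and \ref{th:series}, formulas (\ref{chain}) and (\ref{free})
therefore hold coefficientwise for $\ell=\infty$ with the fixed boundary.
It remains to prove convergence.

\smallskip
{\em Step 2: contours}.
Extend $\phi$ by zero and put $\hat\phi=\sum_p\phi(p)u^{-p}$,
a Laurent polynomial in $u_1,u_2,u_3$. Define $\hat x$ and $\hat y$ in the same way.
Then (\ref{xy}) reads
\begin{equation*}
\hat x=-A_1\hat\phi,\quad\hat y=-A_2\hat\phi,\qquad
A_1=(1-u_3)(1-u_1u_2),\quad A_2=(1-u_1)(1-u_2u_3).
\end{equation*}
The polynomials $A_1$ and $A_2$ are coprime.
So a finitely supported pair $(x,y)$ comes from a finitely supported $\phi$,
necessarily unique, if and only if $A_2\hat x=A_1\hat y$.
Comparing degrees in each variable, we see that $\phi$ is supported in the interior of a box
if and only if $(x,y)$ is supported on the cubes of that box.

The equation $A_2\hat x=A_1\hat y$ couples only points at distance at most $1$.
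It therefore holds separately on each connected component of $\{p\mid(x_p,y_p)\ne(0,0)\}$.
Call these components {\em contours}.
Each contour $\Gamma$ has its own height function $\phi_\Gamma$, supported in the smallest box
containing its cubes, and $\phi=\sum_\Gamma\phi_\Gamma$.
The weight (\ref{Winf}) depends only on $(x,y)$.
Hence $Z_\Lambda/W^\infty(0,0)^{L_1L_2L_3}$ is the partition function of a gas of contours
at mutual distance at least $2$, with activities
\begin{equation*}
\zeta(\Gamma)=\sum_{\phi_\Gamma}\prod_{p\in\Gamma}\frac{W^\infty(x_p,y_p)}{W^\infty(0,0)}.
\end{equation*}

\smallskip
{\em Step 3: convergence}.
For small $|q|$, the proof of Lemma \ref{le:ord} applied to (\ref{Winf}) gives
\begin{equation*}
|W^\infty(x,y)/W^\infty(0,0)|\le C|q|^{\max(0,-x,-y)}
\end{equation*}
with an absolute constant $C$.
On each contour $\sum x_p=\sum y_p=0$, so
$\sum\max(0,-x_p,-y_p)\ge\frac14\sum(|x_p|+|y_p|)$.
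Thus the sum defining $\zeta(\Gamma)$ converges absolutely, and
\begin{equation*}
|\zeta(\Gamma)|\le\epsilon^{|\Gamma|},\qquad
\epsilon=C\sum_{(x,y)\ne(0,0)}|q|^{(|x|+|y|)/4}.
\end{equation*}
Here $\epsilon\to0$ as $q\to0$.
The number of connected sets of size $k$ through a given point grows at most exponentially.
So there is $q_0>0$ such that for $|q|<q_0$ and every $\Gamma$,
\begin{equation*}
\sum_{\Gamma':\ \mathrm{dist}(\Gamma,\Gamma')\le1}|\zeta(\Gamma')|\,e^{2|\Gamma'|}\le|\Gamma|.
\end{equation*}
Under this condition the theorem of Koteck\'y and Preiss \cite{KP} applies.
It says that the partition function of the gas is nonzero and that its logarithm is a sum of
terms indexed by clusters of contours.
Moreover, the terms of the clusters through a given point, multiplied by the exponential of
their total size, have a uniformly bounded absolute sum.
Each term is analytic in $q$.

Inserting $\prod_{p\in S}z_p^{\phi(p)}$ multiplies each summand of $\zeta(\Gamma)$ by a phase,
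so the same bounds hold.
The activity changes only if the box around $\Gamma$ meets $S$.
Thus only clusters whose distance from $S$ is at most their size contribute to the
logarithm of the expectation.
Consequently the expectation converges as $\Lambda\to\Z^3$, uniformly in $|q|<q_0$.
The limit is analytic, and for a chain Step 1 identifies its Taylor series with that of $\mathcal G(z)$.

Finally, a cluster whose extents in the three directions are $s_1,s_2,s_3$ has
$\prod_a\max(L-s_a,0)$ translates in a cube of side $L$.
With $s=s_1+s_2+s_3$, this number is $L^3-sL^2+O(s^2L)$.
Hence $\log Z_\Lambda=F_3(q)L^3+F_2(q)L^2+O(L)$ uniformly in $|q|<q_0$,
with analytic functions $F_3$ and $F_2$.
By Step 1 and Cauchy's estimates, $F_3=0$ and $F_2=3\log(q^2)_\infty$. \qed

\end{document}
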